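# A SHORT PROOF OF SELECTION CONSISTENCY UNDER MINIMAX CONCAVE PENALTY

Claude

*Autonomous unpublished manuscript*

Zhang (2010) proved that, under the sparse Riesz condition, the MC+ estimator equals the oracle least squares estimator with high probability, at penalty levels as low as the universal one. We give a short, self-contained proof of this theorem with its original constants. The proof writes the inequality $(\Sigma_A-c_*I)(\Sigma_A-c^*I)\preceq0$ as a sum over variables and bounds each summand separately. The same sum controls the false positives and identifies the oracle estimator. Two hypotheses become weaker: the penalty needs only $\gamma\ge1/c_*$, and the rank in the sparse Riesz condition need only exceed $c^*/c_*+c_*/c^*-1$ times the size of the true model.

## 1. Introduction

Concave penalties remove the bias of the LASSO, but the penalized loss may then have many local minimizers. A useful selection theorem must concern the one that is computed. We work in the linear model

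$$y=X\beta+\varepsilon,\qquad \varepsilon\sim N(0,\sigma^2I_n),\qquad\sigma>0,\tag{1.1}$$

with a deterministic design $X=(x_1,\dots,x_p)$, where $p$ may be much larger than $n$. The aim is to recover $A^o=\{j:\beta_j\ne0\}$, whose size is denoted by $d^o$.

Fan and Li (2001) showed that some local minimizer of a concave penalized loss has the oracle property. Zhang (2010) introduced the minimax concave penalty (MCP) and defined the MC+ estimator by following a path of critical points from the origin. His main result, Theorem 1 of that paper, states that this particular solution equals the least squares estimator (LSE) on $A^o$ with high probability. The difficult step is his Lemma 1, a bound on false positives which extends the LASSO analysis of Zhang and Huang (2008). Bellec and Zhang (2022, Proposition 7.4) later adapted its proof for the LASSO.

Subsequent work obtained oracle properties in other settings. Zhang and Zhang (2012) related global minimizers to sparse local ones. Fan, Xue and Zou (2014) and Wang, Liu and Zhang (2014) analyzed other algorithms. Loh and Wainwright (2017) used restricted strong convexity and a side constraint on the $\ell_1$ norm. Feng and Zhang (2019) treated solutions connected to the origin under a restricted eigenvalue condition, with a penalty level inflated by a constant factor. To our knowledge, none of these arguments recovers the theorem of Zhang (2010) with its penalty levels and its condition on $d^o$.

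We prove that theorem in full from one elementary fact: if the eigenvalues of a symmetric matrix $M$ lie in $[c_*,c^*]$, then

$$\sum_j\{c_*h_j-(Mh)_j\}\{c^*h_j-(Mh)_j\}=h'(c_*I-M)(c^*I-M)h\le0\tag{1.2}$$

for every vector $h$, as one sees by diagonalizing $M$. This fact is classical. It underlies a standard proof of the Kantorovich inequality, and it is the quadratic case of Theorem 2.1.12 in Nesterov (2004). Our contribution is to apply it term by term to the estimating equation. The outer plan, which fixes three good events and propagates sparsity along the path by continuity, is taken from Zhang (2010).

## 2. A sketch of main results

### 2.1. The MC+

Let $\|\cdot\|$ denote the Euclidean norm and put $\Sigma=X'X/n$. For an index set $A$, write $X_A$, $\Sigma_A=X_A'X_A/n$ and $v_A$ for the corresponding submatrices and subvector. Let $\rho(t;\lambda)$ be a penalty with derivative $\dot\rho$ in $t$ and $\dot\rho(0+;\lambda)=\lambda$. The MCP is the case $\dot\rho(t;\lambda)=(\lambda-t/\gamma)_+$.

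A pair $(\lambda,b)$ is *critical* for the loss $\|y-Xb\|^2/(2n)+\sum_j\rho(|b_j|;\lambda)$ if $g=X'(y-Xb)/n$ satisfies

$$g_j=\operatorname{sgn}(b_j)\dot\rho(|b_j|;\lambda)\ \text{ when }b_j\ne0,\qquad |g_j|\le\lambda\ \text{ when }b_j=0.\tag{2.1}$$

A *path* is a continuous family of critical pairs $(\lambda^{(x)},\widehat\beta^{(x)})$, $x\ge0$, with $\widehat\beta^{(0)}=0$ and $\lambda^{(x)}\to0$ as $x\to\infty$. The level $\lambda^{(x)}$ need not be monotone. Set

$$\widehat\beta(\lambda)=\widehat\beta^{(x_\lambda)},\qquad x_\lambda=\inf\{x\ge0:\lambda^{(x)}\le\lambda\}.\tag{2.2}$$

For the MCP, this is the definition of the MC+ in Zhang (2010), where the path is computed by the PLUS algorithm. Our conclusions hold for all paths simultaneously, so no property of that algorithm is used.

### 2.2. Selection consistency

The sparse Riesz condition (SRC) with rank $d^*$ and bounds $0<c_*\le c^*<\infty$ is

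$$c_*I\preceq\Sigma_A\preceq c^*I\qquad\text{whenever }|A|\le d^*.\tag{2.3}$$

Throughout, $d^o<d^*\le p$, and

$$m=d^*-d^o,\qquad K=\frac{(c^*-c_*)^2}{4c_*c^*}.$$

The oracle LSE $\widehat\beta^o$ minimizes $\|y-Xb\|$ over vectors supported in $A^o$. Let $\beta_*=\min_{j\in A^o}|\beta_j|$, and let $w^o$ be the maximal diagonal entry of $\Sigma_{A^o}^{-1}$. If $A^o$ is empty, conditions and terms involving these two quantities are omitted. For $\epsilon\in(0,1]$, define $\widetilde p_\epsilon=e^{L/2}$, where $L\ge1$ solves

$$L-1-\log L=\frac2m\left\{\log\binom{p-d^o}{m}+\log\frac1\epsilon\right\}.\tag{2.4}$$

In limit statements, all parameters may depend on $n$.

**Theorem 1.** *Assume (1.1), (2.3) and $\|x_j\|^2=n$ for all $j$. Let $\widehat\beta(\lambda)$ be the MC+, and suppose*

$$\gamma\ge1/c_*,\qquad d^*>(c^*/c_*+c_*/c^*-1)\,d^o.\tag{2.5}$$

*For $\epsilon\in(0,1]$, let*

$$\lambda_{1,\epsilon}=\sigma\sqrt{\frac2n\log\frac{p-d^o}{\epsilon}},\qquad\lambda_{2,\epsilon}\ge\max\left\{2\sqrt{c^*}\,\sigma\sqrt{\frac2n\log\widetilde p_\epsilon},\ \lambda_{1,\epsilon}\right\},$$

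*and suppose $\beta_*\ge\sigma\sqrt{w^o(2/n)\log(d^o/\epsilon)}+\gamma\lambda_{2,\epsilon}$. Then, for any deterministic or random $\widehat\lambda$, the estimator $\widehat\beta=\widehat\beta(\widehat\lambda)$ satisfies*

$$P\{\widehat\beta\ne\widehat\beta^o\text{ or }\operatorname{sgn}(\widehat\beta)\ne\operatorname{sgn}(\beta)\}\le P\{\widehat\lambda\notin[\lambda_{1,\epsilon},\lambda_{2,\epsilon}]\}+\left(\frac32+\frac1{\sqrt2}\right)\epsilon.\tag{2.6}$$

*The left side tends to zero if, in addition, $P\{\lambda_{1,\epsilon}\le\widehat\lambda\le\lambda_{2,\epsilon}\}\to1$ and*

$$\epsilon^{-1}\vee\min\left\{p-d^o,\ \widetilde p_1,\ \sqrt{n/w^o}\,(\beta_*-\gamma\lambda_{2,\epsilon})/\sigma\right\}\to\infty.\tag{2.7}$$

*In that case $\widehat\beta$ is selection consistent and has the estimation efficiency of $\widehat\beta^o$, since the two coincide with probability tending to one.*

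**Corollary 1.** *Assume (1.1), (2.3), (2.5), $\|x_j\|^2=n$ and $d^o\to\infty$. Put $\lambda_{\rm univ}=\sigma\sqrt{(2/n)\log p}$, and suppose*

$$\beta_*\ge\sigma\sqrt{w^o(2/n)\log d^o}+\gamma\max\left\{2\sqrt{c^*}\,\sigma\sqrt{(2/n)\log\widetilde p_1},\ \lambda_{\rm univ}\right\}.$$

*Then, with probability tending to one, the MC+ at level $\lambda_{\rm univ}$ equals $\widehat\beta^o$ and has the signs of $\beta$.*

**Remark 1.** Theorem 1 and Corollary 1 of Zhang (2010) are these statements with (2.5) replaced by

$$\gamma\ge c_*^{-1}\sqrt{4+c_*/c^*},\qquad d^*\ge(c^*/c_*+1/2)\,d^o.$$

These conditions imply (2.5), because $c_*/c^*\le1$. The smallest admissible $\gamma$ is thus reduced by a factor greater than two, and so is the term $\gamma\lambda_{2,\epsilon}$ in the required signal strength.

### 2.3. Organization of the rest of the paper

Section 3 states the deterministic result behind Theorem 1. Section 4 compares the argument with the original one. All proofs are in the Appendix.

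## 3. Selection consistency for general penalty

The argument uses the penalty only through the bounds

$$(\lambda-c_*t)_+\le\dot\rho(t;\lambda)\le\min\{\lambda,\ c_*(\gamma\lambda-t)_+\},\qquad t>0.\tag{3.1}$$

They hold for the MCP when $\gamma\ge1/c_*$, and for the SCAD penalty of Fan and Li (2001) when $\gamma\ge1+1/c_*$.

Let $z=X'(y-X\widehat\beta^o)/n$. The normal equations give $z_j=0$ for $j\in A^o$. For $0\le\lambda_1\le\lambda_2$ and $0\le\alpha<1$, let $\Omega$ be the intersection of the events

$$\begin{aligned}\Omega_1&=\{|z_j|<\lambda_1\text{ for all }j\notin A^o\},\\ \Omega_2&=\{\operatorname{sgn}(\beta_j)\widehat\beta^o_j>\gamma\lambda_2\text{ for all }j\in A^o\},\\ \Omega_3&=\{\|z_T\|\le\alpha\lambda_2\sqrt m\text{ for all }T\subseteq(A^o)^c\text{ with }|T|=m\}.\end{aligned}$$

**Theorem 2.** *Suppose (2.3) holds, (3.1) holds for all $\lambda\ge\lambda_1$, and*

$$(1-\alpha)^2m>Kd^o.\tag{3.2}$$

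*On $\Omega$, we have $\operatorname{sgn}(\widehat\beta^o)=\operatorname{sgn}(\beta)$, and every path gives $\widehat\beta(\lambda)=\widehat\beta^o$ for all $\lambda\in[\lambda_1,\lambda_2]$.*

Condition (3.2) comes from applying (1.2) to $h=b-\widehat\beta^o$ at a sparse critical pair. When $\lambda\ge\lambda_2$, any $m$ false positives contribute at least $(1-\alpha)^2m\lambda^2$ to the sum, while each true variable contributes at least $-K\lambda^2$. Since the sum cannot be positive, the path never reaches $m$ false positives. When $\lambda_1\le\lambda\le\lambda_2$, every nonzero coordinate of $h$ contributes a positive amount, so $h=0$.

## 4. Discussion

### 4.1. Comparison with the original proof

Zhang (2010) derives his Theorem 1 from his Theorem 5, which draws on two lemmas and on the proofs of two further theorems. His Lemma 1, proved in displays (A.13)–(A.21) there, works with inverse square roots of sub-Gram matrices. It combines two quadratic inequalities with a tuned weight, minimizes a scalar function and examines the cases of equality. It ends with a constant defined by a further infimum. Sparse convexity is then invoked separately to identify the oracle LSE.

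Here those steps are replaced by (1.2) and three scalar inequalities. The saving comes from using $\Omega_1$ in the bound on false positives. This event is needed in any case to make $\widehat\beta^o$ critical, and it forces the two factors of each false positive term in (1.2) to have the same sign. On the probabilistic side, a change of scale in the chi-square density replaces the Stirling and Gaussian integral estimates of his Lemma 2.

The original Lemma 1 does not assume $\Omega_1$, and so it also yields estimation bounds at smaller penalty levels. We do not reprove those separate results, nor do we claim every configuration of constants in his Theorem 5.

### 4.2. Restricted isometry constants

If $c_*=1-\delta$ and $c^*=1+\delta$, then $K=\delta^2/(1-\delta^2)$. For $d^*=3d^o$, the dimension condition in (2.5) reads $\delta<1/\sqrt3$, compared with $\delta\le3/7$ in Zhang (2010). For $d^*=td^o$ and $\alpha=0$, the noiseless case, (3.2) reads $\delta<\sqrt{(t-1)/t}$. This coincides with the threshold that Cai and Zhang (2014) proved sharp for $\ell_1$ recovery when $t\ge4/3$. See R. Y. Zhang (2026) for the corresponding LASSO result.

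## APPENDIX

We prove Theorem 2, Theorem 1 and Corollary 1, in that order. One lemma is stated first and proved last.

Consider a critical pair $(\lambda,b)$ with $\lambda>0$ at which (3.1) holds. Letting $t\downarrow0$ in (3.1) gives $c_*\gamma\ge1$. Hence (2.1) and (3.1) imply, for every $j$,

$$b_jg_j\ge0,\qquad|g_j|\le\min\{\lambda,\ c_*(\gamma\lambda-|b_j|)_+\}.\tag{A.1}$$

The lower bound in (3.1) also gives

$$F:=\{j\notin A^o:b_j\ne0\}\ \subseteq\ E:=\{j\notin A^o:|g_j|+c_*|b_j|\ge\lambda\}.\tag{A.2}$$

Note that $\Omega_1$ can occur only if $\lambda_1>0$.

**Lemma 1.** *Under the conditions of Theorem 2 and on $\Omega$, let $(\lambda,b)$ be critical with $\lambda\ge\lambda_1$ and $|F|\le m$. Then $|E|<m$. If also $\lambda\le\lambda_2$, then $b=\widehat\beta^o$.*

**Proof of Theorem 2.** The claim about signs follows from $\Omega_2$. Fix $\lambda\in[\lambda_1,\lambda_2]$, so that $x_\lambda<\infty$. If $x_\lambda=0$, then $\lambda\ge\lambda^{(0)}$. The pair $(\lambda,0)$ is therefore critical, and Lemma 1 applies to it directly.

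Otherwise $\lambda^{(x)}\ge\lambda$ on $[0,x_\lambda]$, with equality at $x_\lambda$. Let $F_x$ and $E_x$ be the sets (A.2) along the path. By Lemma 1 and (A.2),

$$\{x\in[0,x_\lambda]:|F_x|\le m\}=\{x\in[0,x_\lambda]:|E_x|<m\}.$$

By continuity, $F_x\subseteq F_{x'}$ and $E_{x'}\subseteq E_x$ for all $x'$ close enough to $x$. Thus the left set is closed and the right set is open in $[0,x_\lambda]$. They contain $0$, so they equal the whole interval. Lemma 1 at $x_\lambda$ now gives $\widehat\beta(\lambda)=\widehat\beta^o$. $\square$

**Proof of Theorem 1.** Take $\alpha=1/2$ and $\lambda_k=\lambda_{k,\epsilon}$. Condition (2.5) gives (3.1) and $m>4Kd^o$, which is (3.2). By Theorem 2, it remains to bound $P(\Omega^c)$. Put

$$t_1=\sqrt{2\log\{(p-d^o)/\epsilon\}},\qquad t_2=\sqrt{n/w^o}\,(\beta_*-\gamma\lambda_2)/\sigma\ \ge\sqrt{2\log(d^o/\epsilon)}.$$

We have $z=X'(I-\Pi)\varepsilon/n$, where $\Pi$ is the orthogonal projection onto the range of $X_{A^o}$. So $z$ is centered Gaussian with covariance at most $(\sigma^2/n)\Sigma$. For $j\in A^o$, the variable $\widehat\beta_j^o$ is Gaussian with mean $\beta_j$ and variance at most $\sigma^2w^o/n$. Union bounds and the normal tail bound $\Phi(-t)\le e^{-t^2/2}/(\sqrt{2\pi}\,t)$, with $1/0=\infty$, give

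$$P(\Omega_1^c)\le2(p-d^o)\Phi(-t_1)\le\frac{2\epsilon}{\sqrt{2\pi}\,t_1},\qquad P(\Omega_2^c)\le d^o\Phi(-t_2)\le\frac{\epsilon}{\sqrt{2\pi}\,t_2}.\tag{A.3}$$

For $|T|=m$, the covariance of $z_T$ is at most $(c^*\sigma^2/n)I$ by (2.3). Hence $\|z_T\|^2$ is stochastically at most $(c^*\sigma^2/n)\chi_m^2$. Also $\lambda_2^2/4\ge(c^*\sigma^2/n)L$, with $L$ as in (2.4).

Let $f$ be the $\chi_m^2$ density, so that $Lf(Lt)=L^{m/2}e^{-(L-1)t/2}f(t)$. Equation (2.4) says that $\binom{p-d^o}{m}L^{m/2}e^{-(L-1)m/2}=\epsilon$. Therefore

$$\begin{aligned}P(\Omega_3^c)&\le\binom{p-d^o}{m}\int_m^\infty Lf(Lt)\,dt\\&=\epsilon\int_m^\infty e^{-(L-1)(t-m)/2}f(t)\,dt\ \le\ \epsilon\min\left\{1,\frac1{L-1}\right\}.\end{aligned}\tag{A.4}$$

The last step uses $\int f=1$ and $f\le1/2$ on $[m,\infty)$. For $m=1$, the latter follows from $f(t)=e^{-t/2}/\sqrt{2\pi t}$. For $m\ge2$, it holds because $f$ is the convolution of the $\chi^2_2$ density $e^{-t/2}/2$ with a probability distribution.

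If $\epsilon\le1/2$, then $t_1,t_2\ge\sqrt{2\log2}>1$, and

$$P(\Omega^c)\le\left(1+\frac3{\sqrt{2\pi}}\right)\epsilon<2.2\,\epsilon<\left(\frac32+\frac1{\sqrt2}\right)\epsilon.$$

If $\epsilon>1/2$, the last expression exceeds one. This proves (2.6).

Finally, $t_1\ge\sqrt{2\log(p-d^o)}$, and $L\ge2\log\widetilde p_1$ because the left side of (2.4) increases on $[1,\infty)$. The bounds above thus give

$$P(\Omega^c)\le\min\left\{3\epsilon,\ \frac1{\sqrt{\pi\log(p-d^o)}}+\frac1{t_2}+\frac1{2\log\widetilde p_1-1}\right\},$$

which tends to zero under (2.7). $\square$

**Proof of Corollary 1.** Apply Theorem 2 with $\alpha=1/2$, $\lambda_1=\lambda_{\rm univ}$ and $\lambda_2$ equal to the maximum in the statement. As in (A.3), $P(\Omega_1^c)\le(\pi\log p)^{-1/2}\to0$ and $P(\Omega_2^c)\le(4\pi\log d^o)^{-1/2}\to0$.

Let $v=(p-d^o)/m\ge1$ and take $\epsilon=1$ in (2.4). Since $\binom{p-d^o}{m}\ge v^m$, we have $L-1\ge2\log v$, so (A.4) gives $P(\Omega_3^c)\le1/(2\log v)$. The mean of $\|z\|^2$ is at most $(p-d^o)\sigma^2/n$, so Markov's inequality gives

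$$P(\Omega_3^c)\le P\{\|z\|^2>m\lambda_{\rm univ}^2/4\}\le2v/\log p.$$

Use the first bound when $v\ge\sqrt{\log p}$ and the second otherwise. Then $P(\Omega_3^c)\to0$. $\square$

**Proof of Lemma 1.** Put

$$h=b-\widehat\beta^o,\qquad u=g-z=-\Sigma h,\qquad q_j=(u_j+c_*h_j)(u_j+c^*h_j).$$

If $A$ contains the support of $h$, then $u_A=-\Sigma_Ah_A$. Hence (1.2) and (2.3) give

$$\sum_{j\in A}q_j\le0\qquad\text{whenever }\operatorname{supp}(h)\subseteq A\text{ and }|A|\le d^*.\tag{A.5}$$

We bound the summands in three ways.

(a) *If $j\in E$, then $q_j\ge(\lambda-|z_j|)^2>0$.* Here $h_j=b_j$, so the factors of $q_j$ are $g_j+c_*b_j-z_j$ and $g_j+c^*b_j-z_j$. Since $b_jg_j\ge0$ and $j\in E$, the numbers $g_j+c_*b_j$ and $g_j+c^*b_j$ have the same sign and modulus at least $\lambda$. On $\Omega_1$ we have $|z_j|<\lambda$, and the claim follows.

(b) *If $j\in A^o$, then $q_j\ge-K\lambda^2$.* Here $|u_j|=|g_j|\le\lambda$, and completing the square gives

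$$q_j+Ku_j^2=\frac{\{(c_*+c^*)u_j+2c_*c^*h_j\}^2}{4c_*c^*}\ge0.$$

(c) *If $j\in A^o$, $h_j\ne0$ and $\lambda\le\lambda_2$, then $q_j>0$.* On $\Omega_2$ we have $\gamma\lambda-|b_j|<|\widehat\beta_j^o|-|b_j|\le|h_j|$. By (A.1), $|u_j|=|g_j|<c_*|h_j|$. Both factors of $q_j$ therefore have the sign of $h_j$.

Suppose $\lambda\le\lambda_2$. The set $A=\operatorname{supp}(h)$ lies in $A^o\cup F$, so $|A|\le d^*$. By (a) and (c), $q_j>0$ for every $j\in A$, and (A.5) forces $A$ to be empty. Thus $b=\widehat\beta^o$ and $g=z$. By $\Omega_1$, the set $E$ is then empty.

Suppose instead that $\lambda>\lambda_2$ and $|E|\ge m$. Choose $T$ with $F\subseteq T\subseteq E$ and $|T|=m$. By (a), (b), the triangle inequality in $\mathbb R^m$, $\Omega_3$ and (3.2),

$$\begin{aligned}\sum_{j\in A^o\cup T}q_j&\ge\sum_{j\in T}(\lambda-|z_j|)^2-Kd^o\lambda^2\\&\ge(\lambda\sqrt m-\|z_T\|)^2-Kd^o\lambda^2\\&\ge\{(1-\alpha)^2m-Kd^o\}\lambda^2>0.\end{aligned}$$

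This contradicts (A.5), so $|E|<m$. $\square$
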